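# A short proof of the Corlette–Simpson correspondence on quasi-regular Sasakian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biswas and Mj showed that, on a compact quasi-regular Sasakian manifold $M$, reductive flat $G$-bundles correspond to virtually basic polystable $G$-Higgs bundles with vanishing rational characteristic classes. We deduce this directly from the existence theorems for harmonic and Hermitian–Yang–Mills metrics on ordinary compact manifolds. Both directions rest on the fact that Reeb orbits are rationally null-homologous. This makes their holonomy in a reductive flat bundle finite, and it shows that a stable Higgs bundle remains stable on the complex manifold $M\times S^1$. No resolution of singularities and no foliated or orbifold analysis is needed.

## 1. Introduction

Let $M$ be a compact connected quasi-regular Sasakian manifold of dimension $2n+1\ge 3$, and let $G$ be a connected reductive complex algebraic group. Call a flat $G$-bundle *reductive* if the image of its monodromy $\rho:\pi_1(M)\to G$ has reductive Zariski closure. The other terms are recalled in §2.

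**Theorem** (Biswas–Mj [BM, Theorem 1.1]). *Every reductive flat $G$-bundle on $M$ canonically determines a virtually basic polystable $G$-Higgs bundle on $M$ with vanishing rational characteristic classes. Conversely, every such Higgs bundle canonically determines a reductive flat $G$-bundle. The two constructions are mutually inverse.*

### Previous proofs

Biswas and Mj study the Euler class of a central extension and use Selberg's lemma to pass to a finite cover $\widetilde M$. They then resolve the singular variety $\widetilde M/U(1)$ and apply the correspondence of Corlette and Simpson [Co, Si1, Si2] on the resolution. To return to $M$, they need a descent theorem for Higgs bundles and Kollár's theorem on fundamental groups of resolutions. This route also requires comparing polystability on the variety and on its resolution, which is left implicit in [BM]. For vector bundles, such descent and comparison results are the subject of [GKPT]. An orbifold correspondence is proved in [Si3].

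Biswas and Kasuya [BK1, BK2] proved the correspondence for vector bundles on all compact Sasakian manifolds, including irregular ones. They show by a spinorial Bochner argument that harmonic metrics are Reeb-invariant. Following Baraglia and Hekmati [BH], they also prove a foliated version of Simpson's existence theorem. Wu and Zhang [WZ] revisited the invariance and extended the correspondence to projectively flat bundles.

### What is new

The theorem is known, and the contribution here is a simpler proof. The main step is Lemma 2: *every* parabolic reduction of the pulled-back bundle on $X=M\times S^1$ comes from $M$. The reason is that a degree zero subbundle of a trivial bundle on an elliptic curve is constant. Stability therefore passes to $X$ directly, for every $G$, without Harder–Narasimhan filtrations or an equivariant existence theorem. A single averaging argument then gives Reeb-invariance in both directions, and a single Hodge–Riemann inequality gives both integrability and flatness.

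Beyond textbook material, we use only Selberg's lemma and the two existence theorems stated in §2. These concern compact manifolds with no foliation, group action or singularities. The existence theorem for Higgs bundles is used in its Hermitian form, where [BM] uses its Kähler form. In exchange, resolution of singularities, descent from the resolution, Kollár's theorem and the change of polarization all disappear.

The use of Selberg's lemma is taken from [BM]. Lemmas 3 and 4 are classical arguments (compare [Co, Si1, Si2]), included for completeness. The principle that an exact transverse Kähler form forces invariance along elliptic fibres appears in Verbitsky's work [Ve], for subvarieties and Hermitian–Einstein connections. The recent preprint [GKO] concerns Kobayashi–Hitchin correspondences for equivariant and basic bundles. I have not seen its text, and I claim no priority for the general idea of passing to a non-Kähler complex manifold.

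## 2. Definitions and quoted results

### Sasakian notions

See [BG] for background. Let $\eta$ be the contact form, $\xi$ the Reeb field, and $\omega=d\eta$. The Reeb flow $\phi_s$ is isometric and periodic. Through each point there is a transverse slice $\Delta\subset\mathbb C^n$ on which $\omega$ is a Kähler form and the finite stabilizer $\mu$ acts linearly. The quotients $\Delta/\mu$ are charts for the normal projective variety $B=M/U(1)$. Holomorphic forms on $B$ are, as usual, the reflexive ones, that is, the $\mu$-invariant holomorphic forms on the slices.

A form on $M$ is *transverse* if it is locally pulled back from a slice. Transverse forms of degree greater than $2n$ vanish. So Stokes' theorem gives
$$\int_M d\beta\wedge\eta=0\quad\text{for every transverse $(2n-1)$-form }\beta. \tag{1}$$

A *holomorphic $G$-bundle* $E$ on $M$ is a principal bundle whose transition functions are holomorphic functions of the slice coordinates. Equivalently, it has a flat partial connection along $\mathbb C\xi\oplus T^{0,1}M$. A *Higgs field* is a transverse holomorphic $1$-form $\theta$ with values in $\operatorname{ad}E$ and with $\theta\wedge\theta=0$.

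The Reeb flow lifts to $E$, and we call $E$ *periodic* if the lifted flow is periodic. A connection is *transverse* if its connection forms in flow-invariant local frames are transverse.

A Higgs bundle is *virtually basic* if its pullback to some finite Galois cover $\widetilde M$ comes from a Higgs bundle on $\widetilde B=\widetilde M/U(1)$. Such a bundle is periodic. Its characteristic classes are by definition those of the bundle on $\widetilde B$. The transverse forms on $\widetilde M$ compute $H^*(\widetilde B,\mathbb C)$, and these classes are represented by the Chern–Weil forms of any transverse connection.

### Stability

Let $(X,\Omega)$ be a compact Hermitian manifold of complex dimension $m$ that is *Gauduchon*, meaning $\partial\bar\partial\Omega^{m-1}=0$. An open set of $X$ is *big* if its complement is analytic of codimension at least two. An open set of $M$ is big if it is flow-invariant and big in each slice.

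Let $W$ be a holomorphic vector bundle, and let $S\subset W|_U$ be a holomorphic subbundle over a big open set $U$. The degree of $S$, meaning that of its saturated extension, is
$$\int_U c_1(S,h)\wedge\Omega^{m-1}\ \text{ on }X,\qquad \int_U c_1(S,h)\wedge\omega^{n-1}\wedge\eta\ \text{ on }M .$$
Here $h$ is any Hermitian metric on $W$. On $M$ it is taken flow-invariant, which is possible by averaging when $W$ is periodic.

On either space, $(E,\theta)$ is *stable* (resp. *semistable*) if $\deg\operatorname{ad}E_P<0$ (resp. $\le 0$) whenever $E_P$ is a holomorphic reduction to a maximal proper parabolic subgroup over a big open set and $\theta$ takes values in $\operatorname{ad}E_P$. As in [BM], it is *polystable* if it is semistable and is induced from a stable Higgs bundle $(E_L,\theta)$ for a Levi subgroup $L$ of a parabolic subgroup of $G$. The case $L=G$ is allowed.

### Metrics

Fix an embedding $G\subset GL(V)$, with $V$ Hermitian, such that $G$ is closed under adjoints. Levi subgroups will be conjugated so that they too are closed under adjoints. A *metric* on a $G$-bundle $E$ is a reduction to the maximal compact subgroup $G\cap U(V)$. It is determined by the Hermitian metric $h$ that it induces on $E(V)$. A form with values in $\operatorname{ad}E$ is *Hermitian* if its values on real vectors are self-adjoint.

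In each of the following situations a metric determines a *pair* $(\nabla,\psi)$, consisting of a unitary connection and a Hermitian $1$-form.

* For a flat bundle $(E,D)$, write $D=\nabla+\psi$. The metric is *harmonic* if $d_\nabla{*\psi}=0$.
* For a Higgs bundle $(E,\theta)$, let $\nabla$ be the Chern connection and put $\psi=\theta+\theta^*$. The metric is *Hermitian–Yang–Mills* (HYM) if $\Lambda(F_\nabla+[\theta,\theta^*])=0$, where $\Lambda$ is contraction with the Hermitian form.

**Theorem A** (Corlette [Co]; see also [La]). *A flat $G$-bundle on a compact Riemannian manifold has a harmonic metric if and only if it is reductive.*

**Theorem B** (Lübke–Teleman [LT]). *Let $(E,\theta)$ be a stable $G$-Higgs bundle on a compact Gauduchon manifold. If $\deg E(\chi)=0$ for every character $\chi$ of $G$, then $(E,\theta)$ has an HYM metric.*

We explain how these statements match the sources. The isogeny $G\to G/Z(G)\times G/[G,G]$ splits each equation into a semisimple part and a linear part. The linear part is solved by Hodge theory in Theorem A, and by Gauduchon's solution of the Poisson equation in Theorem B.

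For semisimple $G$, Theorem B is the existence theorem of [LT] (Chapter 4 of the arXiv version) for the representation $\mathfrak g\otimes(\mathbb C^m)^*$ of $G\times GL_m$, with the Hermitian tangent bundle held fixed. Stability is tested there on parabolic reductions $E_Q$, by a maximal weight plus a degree term. The maximal weight is $0$ if $\theta$ takes values in $\operatorname{ad}E_Q$, and $+\infty$ otherwise. The degree term is a positive combination of the numbers $-\deg\operatorname{ad}E_P$ for the maximal parabolics $P\supset Q$. So stability as defined above gives the hypothesis of [LT].

**Selberg's lemma** [Se]. *A finitely generated subgroup of $GL(V)$ has a torsion-free normal subgroup of finite index.*

## 3. Four lemmas

**Lemma 1.** *Let $\ell>0$ be a period of the Reeb flow. The loops $\gamma_x(s)=\phi_s(x)$, $0\le s\le\ell$, are freely homotopic to one another. Their class $\gamma$ is central in $\pi_1(M)$ and torsion in $H_1(M,\mathbb Z)$.*

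*Proof.* Moving $x$ along a path gives the homotopy, and moving it around a loop gives centrality. For a closed $1$-form $\alpha$, the number $\int_{\gamma_x}\alpha$ is therefore independent of $x$. Integrate it against the flow-invariant volume form $v=\eta\wedge\omega^n$:
$$\Big(\int_\gamma\alpha\Big)\int_M v=\ell\int_M\alpha(\xi)\,v=\ell\int_M\alpha\wedge(d\eta)^n=0 .$$
The last equality is Stokes' theorem. ∎

Let $X=M\times\mathbb R/\mathbb Z$, with second coordinate $t$ and projection $p:X\to M$. As the quotient of the Kähler cone of $M$ by a dilation, $X$ is a compact complex manifold. We have $J\partial_t=\xi$, and the slice coordinates are holomorphic on $X$. Hence Higgs bundles on $M$ pull back to Higgs bundles on $X$.

Give $X$ the Hermitian form $\Omega=\omega+dt\wedge\eta$. The $(1,0)$-form $dt+i\eta$ has differential $i\omega$. It follows that $\partial\bar\partial\Omega^n$ is a multiple of $\omega^{n+1}=0$, so $\Omega$ is Gauduchon. For a transverse $2$-form $\alpha$,
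$$\alpha\wedge\Omega^n=n\,\alpha\wedge\omega^{n-1}\wedge dt\wedge\eta .$$
Thus $p^*$ commutes with $\Lambda$ on such forms and multiplies degrees by $n$.

If $(E,\theta)$ is periodic with period $\ell$, the elliptic curve $T=\mathbb C/(\mathbb Z+i\ell\mathbb Z)$ acts on $X$ by
$$(a+ib)\cdot(x,t)=(\phi_b(x),\,t+a).$$
This action is holomorphic and isometric, and it lifts to a holomorphic action on $p^*(E,\theta)$.

**Lemma 2.** *Let $(E,\theta)$ be periodic. Every holomorphic parabolic reduction of $p^*E$ over a big open set extends to the pullback of a reduction of $E$ over a big open set. In particular, if $(E,\theta)$ is stable, so is $p^*(E,\theta)$.*

*Proof.* Let $E_P$ be a reduction over $X\setminus Z$, and put $S=\operatorname{ad}E_P\subset p^*\operatorname{ad}E$. The set $Z$ has real codimension at least four. So $c_1(S)$ extends to a class in $H^2(X,\mathbb R)$, and $T\cdot Z$ has measure zero.

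For $y\notin T\cdot Z$, consider the orbit map $o:T\to X\setminus Z$, $\tau\mapsto\tau y$. As a cycle in $X$ it is $\pm\,\gamma\times S^1$, which is rationally trivial by Lemma 1. Hence $\deg o^*S=0$. The action trivializes $o^*p^*\operatorname{ad}E$ holomorphically. So $o^*S$ defines a holomorphic map of degree zero from $T$ to a Grassmannian, and such a map is constant. By continuity, $\tau S_y=S_{\tau y}$ whenever $y$ and $\tau y$ lie outside $Z$.

Since $P$ is the normalizer of its Lie algebra, $S$ determines $E_P$. The translates of $E_P$ therefore glue to a $T$-invariant reduction outside $\bigcap_\tau\tau Z$, an invariant analytic set of codimension at least two. This reduction is a pullback from $M$. It is compatible with $\theta$ if $E_P$ is, and the degrees on $X$ and $M$ have the same sign. ∎

**Lemma 3.** *On a compact manifold, all harmonic metrics on a flat bundle give the same pair $(\nabla,\psi)$. So do all HYM metrics on a Higgs bundle over a compact Hermitian manifold. If such a metric exists and a compact Lie group acts on the flat or Higgs bundle, isometrically on the base, then $E(V)$ has an invariant Hermitian metric $k$ for which $\nabla$ is unitary and $\psi$ is Hermitian.*

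*Proof.* Let $h,h'$ be two solutions. The bundle $\operatorname{Hom}((E(V),h),(E(V),h'))$ is again harmonic, resp. HYM. Its identity section $\sigma$ satisfies $D\sigma=0$, resp. $\bar\partial\sigma=0=\theta\sigma$.

In the flat case $\nabla\sigma=-\psi\sigma$, so $d|\sigma|^2=-2\langle\psi\sigma,\sigma\rangle$. Harmonicity then gives
$$\operatorname{div}\operatorname{grad}|\sigma|^2=4|\psi\sigma|^2 .$$
In the Higgs case,
$$i\Lambda\partial\bar\partial|\sigma|^2=|\nabla\sigma|^2-\langle i\Lambda F_\nabla\sigma,\sigma\rangle=|\nabla\sigma|^2+|\theta^*\sigma|^2 .$$
In both cases the maximum principle gives $\nabla\sigma=0=\psi\sigma$. This says that the two pairs agree.

Every translate of $h$ is a solution, so for each translate $\nabla$ is unitary and $\psi$ is Hermitian. These conditions are linear in the metric. Take $k$ to be the average of the translates. ∎

For a transverse connection on $E\to M$ with curvature $R$, put
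$$q(E)=\int_M\operatorname{tr}_V(R\wedge R)\wedge\omega^{n-2}\wedge\eta,$$
and put $q(E)=0$ if $n=1$. By Chern–Weil theory and (1), this number does not depend on the transverse connection.

**Lemma 4.** *Suppose $q(E)=0$, and let $R$ be the curvature of a transverse connection. Suppose that $R$ or $iR$ equals $R_1+iR_2$, where $R_1$ is Hermitian of type $(1,1)$ with $\Lambda R_1=0$, and $R_2$ is Hermitian of type $(2,0)+(0,2)$. Then $R=0$.*

*Proof.* If $n=1$, the hypotheses force $R_1=R_2=0$. If $n\ge2$, expand in an orthonormal basis of self-adjoint matrices. The pointwise Hodge–Riemann relations for real $2$-forms give
$$\operatorname{tr}\big((R_1+iR_2)\wedge(R_1+iR_2)\big)\wedge\omega^{n-2}=-c\,(|R_1|^2+|R_2|^2)\,\omega^n$$
with $c>0$, since the mixed terms vanish by type. Wedge with $\eta$ and integrate. ∎

We also record one identity. Let $(\nabla,\psi)$ be a transverse pair on $M$. Write $\psi=\theta+\theta^*$ with $\theta$ of type $(1,0)$, and put $\psi^c=i\theta-i\theta^*$, which is again Hermitian. Then $*\psi$ is a nonzero constant multiple of $\psi^c\wedge\omega^{n-1}\wedge\eta$. Since $\psi^c\wedge\omega^n=0$, we get
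$$d_\nabla{*\psi}=0\iff\Lambda\, d_\nabla\psi^c=0. \tag{2}$$

## 4. From flat bundles to Higgs bundles

Let $(E,D)$ be a reductive flat bundle with monodromy $\rho$. Lift the Reeb flow to $E$ by parallel transport. Then $D$ is transverse, so $q(E)=0$.

**Step 1: the lifted flow is periodic.** By reductivity, $V$ is a direct sum of irreducible representations $V_j$ of $\pi_1(M)$. The central element $\gamma$ acts on $V_j$ by a scalar $\lambda_j$. Since $\gamma$ is torsion in $H_1(M,\mathbb Z)$, the determinant $\lambda_j^{\dim V_j}$ is a root of unity. So $\rho(\gamma)$ has finite order, as required.

**Step 2: the Higgs bundle.** By Theorem A there is a harmonic metric $h$ on $E$. By Lemma 3, its pair $(\nabla,\psi)$ depends only on $D$. Let $k$ be the metric given by Lemma 3 for the circle action of Step 1. Its invariance means that
$$0=D_\xi k=-2k(\psi(\xi)\,\cdot\,,\cdot\,).$$
Hence $\psi(\xi)=0$. It follows that $D_\xi h=0$, so $h$ is invariant and $(\nabla,\psi)$ is transverse. Put $\theta=\psi^{1,0}$.

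The skew-Hermitian and Hermitian parts of $D^2=0$ are
$$F_\nabla=-\psi\wedge\psi,\qquad d_\nabla\psi=0 .$$
Splitting the second equation by type gives $d_\nabla\psi^c=2i\,\bar\partial_\nabla\theta$. The transverse connection $\nabla+\psi^c$ therefore has curvature
$$d_\nabla\psi^c+(\psi^c\wedge\psi^c-\psi\wedge\psi)=2i\,\bar\partial_\nabla\theta-2(\theta\wedge\theta+\theta^*\wedge\theta^*).$$
The first summand is Hermitian of type $(1,1)$, and $\Lambda$ kills it by (2). The second is skew-Hermitian of type $(2,0)+(0,2)$. By Lemma 4 both vanish. Thus
$$\bar\partial_\nabla\theta=0,\qquad\theta\wedge\theta=0,\qquad F_\nabla+[\theta,\theta^*]=0. \tag{3}$$
In particular $F_\nabla$ has type $(1,1)$. So $\nabla$ defines a holomorphic structure on $E$, and $\theta$ is a Higgs field.

**Step 3: it is virtually basic, with vanishing classes.** By Selberg's lemma there is a finite Galois cover $\widetilde M$ on which the monodromy group is torsion-free. The holonomy around each Reeb orbit of $\widetilde M$ has finite order by Step 1, so it is trivial. Hence the circle action on $\widetilde M$ lifts to the pullback $\widetilde E$, and the stabilizer $\mu$ of any point $x$ acts trivially on $\widetilde E_x$.

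Let $\Delta$ be a slice at $x$. Linearize the holomorphic action of the finite group $\mu$ on $\widetilde E|_\Delta$ near a point of $\widetilde E_x$, and choose an invariant linear complement to the vertical tangent space. Near that point, this complement is the graph of a $\mu$-equivariant holomorphic section. The flow extends it to an invariant holomorphic frame near the orbit of $x$.

In these frames, the transition functions and the coefficients of $\theta$ are invariant and holomorphic. They therefore define a Higgs bundle on $\widetilde B$ whose pullback is $(\widetilde E,\theta)$. Its rational characteristic classes vanish because the transverse connection $D$ is flat.

**Step 4: it is polystable.** Let $E_P$ be a parabolic reduction over a big open set $U$, compatible with $\theta$. Let $\pi$ be the orthogonal projection of $\operatorname{ad}E$ onto the $\operatorname{ad}\theta$-invariant subbundle $\operatorname{ad}E_P$. By (3), the Chern–Weil formula for a subbundle [Si1, Lemma 3.2], which is a pointwise identity on slices, gives
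$$\deg\operatorname{ad}E_P=-c\int_U\big(|\bar\partial\pi|^2+|[\operatorname{ad}\theta,\pi]|^2\big)\,\eta\wedge\omega^n,\qquad c>0 .$$
So $(E,\theta)$ is semistable.

If the degree is zero, both terms vanish, and taking adjoints gives $D\pi=0$. Since $\pi_1(U)\to\pi_1(M)$ is onto, the monodromy then normalizes a conjugate of the Lie algebra of $P$, and so lies in a conjugate of $P$. Thus $(E,\theta)$ is stable if the monodromy lies in no proper parabolic subgroup.

In general, let $L$ be minimal among the Levi subgroups of parabolics of $G$ that contain the monodromy. A reductive subgroup of a parabolic group lies in a Levi factor [Mo]. By minimality, the monodromy therefore lies in no proper parabolic subgroup of $L$. So the construction, applied with $L$ in place of $G$, gives a stable Higgs bundle $(E_L,\theta)$. A harmonic metric on $E_L$ induces one on $E$, so by Lemma 3 this Higgs bundle induces $(E,\theta)$. Hence $(E,\theta)$ is polystable.

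## 5. From Higgs bundles to flat bundles

Let $(E,\theta)$ be virtually basic and polystable, with vanishing rational characteristic classes. We use only polystability and the following consequences, the last two of which follow from (1) on $\widetilde M$:
$$E\text{ is periodic},\qquad q(E)=0,\qquad \deg E(\chi)=0\text{ for all characters }\chi\text{ of }G. \tag{4}$$

**Step 1: an HYM metric on $X$.** Let $(E_L,\theta)$ be a stable Levi reduction. It is preserved by the flow, so it is periodic.

For a maximal parabolic $P\supset L$, let $\chi_P$ be the determinant of the action of $L$ on the Lie algebra of $P$. The parabolic opposite to $P$, with respect to a maximal torus of $L$, also contains $L$ and gives the character $\chi_P^{-1}$. Semistability, applied to both, yields $\deg E_L(\chi_P)=0$.

The $\chi_P$ include nonzero multiples of the fundamental weights of the simple roots outside $L$. Together with the characters of $G$, they therefore span the character group of $L$ over $\mathbb Q$. So $\deg E_L(\chi)=0$ for every character $\chi$ of $L$.

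By Lemma 2, $p^*(E_L,\theta)$ is stable. By Theorem B it has an HYM metric. This induces an HYM metric $h$ on $p^*(E,\theta)$. By Lemma 3, the pair $(\nabla,\psi)$ of $h$ depends only on $(E,\theta)$.

**Step 2: the metric comes from $M$.** By Lemma 3, $\nabla$ is also the Chern connection of a $T$-invariant metric $k$ on $p^*E(V)$. In a holomorphic frame pulled back from $M$, its connection form $k^{-1}\partial k$ vanishes along the $T$-orbits. Since $\nabla h=0$, the matrix of $h$ in this frame is constant along the orbits. So $h$ is the pullback of an invariant metric on $E$, the pair $(\nabla,\psi)$ is transverse, and the HYM equation holds on $M$.

**Step 3: flatness and reductivity.** The transverse $G$-connection $D=\nabla+\theta+\theta^*$ has curvature
$$R=(F_\nabla+[\theta,\theta^*])+(\partial_\nabla\theta+\bar\partial_\nabla\theta^*).$$
The first summand is skew-Hermitian of type $(1,1)$, and $\Lambda$ kills it. The second is Hermitian of type $(2,0)+(0,2)$. So $iR$ has the form required in Lemma 4, and $D$ is flat.

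Since $\bar\partial_\nabla\theta=0$, the form $d_\nabla\psi^c$ has no $(1,1)$-part. By (2), $h$ is harmonic for $D$. By Theorem A, $(E,D)$ is reductive.

**The constructions are mutually inverse.** The metric just constructed is harmonic for $D$. We may therefore use it in §4, which returns $(E,\theta)$. Conversely, by (3), the harmonic metric of §4 pulls back to an HYM metric on $X$. We may therefore use it in this section, which returns $D$. By Lemma 3, neither construction depends on any choice, so both commute with isomorphisms. This proves the Theorem. ∎

The proof also gives a sharper converse.

**Corollary.** *A polystable $G$-Higgs bundle on $M$ satisfying (4) comes from a reductive flat bundle. In particular, it is virtually basic and all its rational characteristic classes vanish.*

**Remark on forms on $\widetilde B$.** The paper [BM] does not specify a sheaf of $1$-forms on the singular variety $\widetilde B$. The Theorem remains true if Higgs fields there are required to lie in the image of the Kähler differentials. Only Step 3 of §4 needs an addition.

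On a slice, let $H$ be the matrix of $h$ in a flat frame, and let $g$ be the change to the equivariant holomorphic frame. Both are $\mu$-invariant. They are real analytic, because they solve analytic elliptic systems: the Euclidean trace of $\bar\partial_\nabla\theta=0$, and $\bar\partial g=-\frac12H^{-1}(\bar\partial H)g$. In the holomorphic frame,
$$\theta=-\tfrac12\,g^{-1}H^{-1}(\partial H)\,g .$$
This form is holomorphic, so it is unchanged on setting $\bar z=0$ in the Taylor series. Hence $\theta=-\frac12 g_0^{-1}H_0^{-1}(dH_0)g_0$ with $g_0$ and $H_0$ invariant and holomorphic. This is a matrix of Kähler differentials on $\Delta/\mu$.
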